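\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZZ}{\mathbb{Z}^2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}

\title{Discrepancy and the domino problem just above Nivat's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B51 (primary), 68R15, 03D35}
\keywords{Domino problem, block complexity, aperiodic subshift, periodicity}

\begin{document}

\begin{abstract}
Kari and Moutot proved that the domino problem is decidable for sets of at most $nm$ allowed patterns of size $n\times m$. They asked what happens for $nm+k$ patterns, and for $n^2+kn$ square patterns, when $k$ is a constant. We answer both questions. The first problem is decidable for every $k$, and the second is undecidable for some $k$. We also show that a set of at most $nm+\varepsilon\min(n,m)$ patterns that colors the plane does so periodically. Thus for square patterns, aperiodicity and undecidability both begin at $n^2+\Theta(n)$.
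\end{abstract}

\maketitle

\section{Introduction}

\subsection{Complexity and the domino problem}
Let $\A$ be a finite alphabet and let $R_{n,m}=([0,n)\times[0,m))\cap\ZZ$. Given a set $\PP\subseteq\A^{R_{n,m}}$ of patterns, a coloring of $\ZZ$ is \emph{valid} if each of its $n\times m$ windows shows a pattern of $\PP$. We write $V(\PP)$ for the set of valid colorings. A coloring is \emph{periodic} if it has a nonzero period vector, and a nonempty subshift is \emph{aperiodic} if it has no periodic point.

The \emph{domino problem} asks whether $V(\PP)$ is empty, and it is undecidable~\cite{Be}. On the other hand, emptiness and the existence of a periodic point can both be confirmed by a finite search. The problem is therefore decidable for any class that contains no aperiodic $V(\PP)$~\cite{W}.

How many patterns does aperiodicity require? Motivated by the Morse--Hedlund Theorem~\cite{MH}, Nivat~\cite{N} conjectured that a coloring with at most $nm$ patterns of size $n\times m$ is periodic. Cyr and Kra~\cite{CK} proved this with $nm/2$ in place of $nm$. Combining their method with the algebraic approach of Kari and Szabados~\cite{KS}, Kari and Moutot obtained the first part of the following theorem. For the second part, see also~\cite{K22}.

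\begin{theorem}[Kari and Moutot~\cite{KM}]\label{th:KM}
If $|\PP|\leq nm$, then $V(\PP)$ is empty or has a periodic point. For every unbounded computable function $f$, the domino problem is undecidable for sets of at most $n^2+f(n)n$ patterns of size $n\times n$.
\end{theorem}

They asked whether the problem is already undecidable with $nm+k$ patterns for some constant $k$, and if not, whether $f$ can be replaced by a constant. Nivat's conjecture has no bearing on these questions, since its conclusion fails for $nm+1$ patterns. We show that the first answer is no and the second is yes.

\begin{theorem}\label{th:constant}
For every $k$ there is an algorithm that, given $n$, $m$, and a set $\PP$ of at most $nm+k$ patterns of size $n\times m$, decides whether $V(\PP)$ is empty.
\end{theorem}

\begin{theorem}\label{th:undecidable}
There is a constant $C$ such that the domino problem is undecidable for sets of at most $n^2+Cn$ binary patterns of size $n\times n$.
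\end{theorem}

The algorithm in Theorem~\ref{th:constant} uses a finite table depending on $k$. This table cannot be computed from $k$, since every instance satisfies the hypothesis for some $k$. The term $Cn$ in Theorem~\ref{th:undecidable} has the optimal order:

\begin{theorem}\label{th:periodic}
There is an absolute constant $\varepsilon>0$ such that if $|\PP|\leq nm+\varepsilon\min(n,m)$, then $V(\PP)$ is empty or has a periodic point. In particular, the domino problem is decidable for such sets.
\end{theorem}

Thus an aperiodic subshift defined by $n\times n$ patterns needs more than $n^2+\varepsilon n$ of them. For infinitely many $n$, some aperiodic subshift is defined by at most $n^2+Cn$, as otherwise the problem in Theorem~\ref{th:undecidable} would be decidable. We do not determine the best constants. When one side of the rectangle is bounded, we prove decidability for $nm+k$ patterns without proving that a periodic point exists.

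\subsection{Discrepancy and ambiguous half planes}
For a subshift $X$ and a finite $S\subset\ZZ$, let $P(S)$ be the number of patterns of $X$ on $S$. Following~\cite{CK}, the \emph{discrepancy} is $D(S)=P(S)-|S|$. We abbreviate $P(n,m)=P(R_{n,m})$ and $D(n,m)=D(R_{n,m})$.

The key idea of Cyr and Kra is that nonpositive discrepancy provides a \emph{generating set}, a convex set in which the color of each vertex is determined by the other colors. A half plane whose coloring has two extensions must then be periodic along its edge, and periodicity spreads from a strip to the plane.

When the discrepancy is positive there need not be a generating set, and we use this idea in the opposite direction. If a linear relation provides a generating set, then an ambiguous half plane and the spreading of periodicity force a large discrepancy. So small discrepancy excludes linear relations, and then almost every function of a window is linear. This leads to a description of the subshift:

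\begin{theorem}\label{th:structure}
Let $X$ be a minimal aperiodic subshift with $D(n,m)\leq k$ for an integer $k\leq\min(n,m)/10$. There are a lattice $\Lambda\subseteq\ZZ$ of index at most $k$, a $\Lambda$-periodic coloring $b$, and a letter $a\neq b(0)$ with the following property. Every point of $X$ is a translate of a coloring obtained from $b$ by writing $a$ on a set $Z\subseteq\Lambda$. Any two points of $Z$ are at least $n-2k$ apart horizontally or at least $m-2k$ apart vertically.
\end{theorem}

The closest earlier result of this kind is Cassaigne's classification~\cite{Ca} of the colorings that have exactly $nm+1$ patterns for \emph{all} $n$ and $m$. Theorem~\ref{th:structure} uses a single window.

\subsection{A guide to the paper}
In Section~\ref{sec:linear} we exclude linear relations. Theorem~\ref{th:structure} is proved in Section~\ref{sec:structure}, and Theorem~\ref{th:periodic} is deduced from it in Section~\ref{sec:periodic}. This reduces Theorem~\ref{th:constant} to rectangles of bounded height, which are treated in Section~\ref{sec:thin}. Section~\ref{sec:undecidable} proves Theorem~\ref{th:undecidable} and is independent of the others.

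\section{Discrepancy and linear relations}\label{sec:linear}

\subsection{Notation and background}
Throughout this section, $X\subset\A^{\ZZ}$ is minimal and aperiodic, $\A\subset\Z$, and $R=R_{n,m}$. Set $(T^ux)(z)=x(z+u)$, $T_1=T^{(1,0)}$ and $T_2=T^{(0,1)}$. Complex Laurent polynomials $f=\sum f_zT^z$ act on colorings and on functions on $X$.

Let $c(x)=x(0)$. Let $F(S)$ be the algebra of functions on $X$ that depend only on the restriction to $S$, and let $L(S)$ be the span of the functions $T^zc$ with $z\in S$. Then $\dim F(S)=P(S)$. By minimality, a linear relation among translates of a locally constant function can be tested on a single orbit. A function or coloring is \emph{torsion} if some nonzero polynomial annihilates it.

A \emph{line polynomial} is one with at least two terms, whose support lies on a line. A finite-valued coloring annihilated by a line polynomial satisfies a recurrence along each parallel line, and so it is periodic. We use two known results.

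\begin{theorem}[Boyle and Lind~\cite{BL}]\label{th:BL}
An infinite $\ZZ$-subshift contains two distinct points that agree on a half plane.
\end{theorem}

\begin{theorem}[Kari and Szabados~\cite{KS}; see~\cite{K19} for this form]\label{th:KS}
Let $x\colon\ZZ\to\Z$ be finite-valued and torsion. Then $x$ is annihilated by a product of binomials $T^{u}-1$ in pairwise distinct directions. The polynomials $f$ for which $fx$ is doubly periodic form a principal ideal, generated by a product of line polynomials.
\end{theorem}

A line polynomial that is not parallel to the edge of a half plane is injective on colorings that vanish on a translate of this half plane. With Theorem~\ref{th:KS}, this gives:
\begin{equation}\label{eq:edge}
\parbox{0.85\textwidth}{a nonzero, finite-valued, torsion coloring by integers that vanishes on a half plane has a period parallel to its edge.}
\end{equation}

\subsection{Ambiguous half planes exclude linear relations}

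\begin{proposition}\label{pr:independent}
Suppose $D(n,m)<n/8$. If $f\neq0$ is supported in a rectangle with at most $3n/2$ columns and $2m-1$ rows, then $fc$ has an infinite orbit under translation.
\end{proposition}

\begin{proof}
Suppose $fc$ has a finite orbit. Let $\varphi$ be the generator given by Theorem~\ref{th:KS}, and let $\NN$ be the convex hull of its support, of width $\alpha$ and height $\beta$. The polygon $\NN$ plays the role of the generating set. Since $X$ is aperiodic, $\varphi$ has factors in two directions, and it divides $f$. Hence $1\leq\alpha\leq3n/2$ and $1\leq\beta\leq2m-2$.

We claim that $c\cdot T^ec$ is not torsion for some lattice point $e\in\frac12(\NN-\NN)$. Assume the contrary. Take $x\neq y$ in $X$ that agree on a half plane, and put $d=y-x$. By~\eqref{eq:edge}, the edge of the half plane is parallel to a primitive vector $v\in\ZZ$.

Write $\varphi=\theta\varphi'$, where $\theta$ collects the factors parallel to $v$. Then $\NN=\NN'+[0,hv]$, where $\NN'$ is the polygon of $\varphi'$ and $h$ is the degree of $\theta$ in $T^v$. The coloring $\varphi d$ is doubly periodic and vanishes on a half plane, so it is zero. Therefore $\theta d=0$. Fix a lattice line $\ell$ parallel to $v$ on which $d$ is not zero. By the recurrence $\theta d=0$, consecutive points of the support of $d$ on $\ell$ differ by at most $hv$.

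For each $e$ as above, \eqref{eq:edge} applies to the coloring
\[
y(z)y(z+e)-x(z)x(z+e)=d(z)x(z+e)+x(z)d(z+e)+d(z)d(z+e),
\]
unless it is zero. Choose a nonzero multiple $u$ of $v$ that is a period of all these colorings, of $d$, and of $\varphi x$. With $\tilde x=(T^u-1)x$, we obtain
\[
d(z)\tilde x(z+e)+\tilde x(z)d(z+e)=0\qquad\text{for all }z\in\ZZ.
\]
Taking $e=0$ shows that $\tilde x(z)=0$ whenever $d(z)\neq0$. Hence also $\tilde x(z+e)=0$ whenever $d(z)\neq0$. As
\[
\tfrac12(\NN-\NN)=\tfrac12(\NN'-\NN')+[-\tfrac h2v,\tfrac h2v],
\]
it follows that $\tilde x$ vanishes on the whole strip $\ell+\frac12(\NN'-\NN')$.

If $\NN'$ meets $W+1$ lattice lines parallel to $v$, then this strip contains at least $W$ consecutive ones, and $\theta\tilde x$ vanishes on them. Moreover $\varphi'\theta\tilde x=0$, and $\varphi'$ has a single term on each of its two extreme lines parallel to $v$. The vanishing therefore spreads, line by line, to the plane. So the line polynomial $\theta(T^u-1)$ annihilates $x$, which contradicts aperiodicity. This proves the claim.

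The algebra $F(R)$ contains $(n-|e_1|)(m-|e_2|)$ translates of $c\cdot T^ec$. They are linearly independent modulo torsion functions, and every element of $L(R)$ is torsion. Every relation among the generators of $L(R)$ is a multiple of $\varphi$ supported in $R$, so $\dim L(R)\geq nm-(n-\alpha)_+(m-\beta)_+$. Thus
\begin{align*}
D(n,m)&\geq(n-\tfrac\alpha2)(m-\tfrac\beta2)-(n-\alpha)_+(m-\beta)_+\\
&\geq(n-\tfrac\alpha2)\bigl(m-\tfrac\beta2-(m-\beta)_+\bigr)\geq\tfrac n4\cdot\tfrac12,
\end{align*}
a contradiction.
\end{proof}

In particular, $D(n,m)=\dim F(R)/L(R)$ under the hypothesis of the proposition.

\begin{lemma}\label{le:smaller}
Suppose $D(n,m)\leq k<n/8$. If $n/2\leq w\leq n$ and $1\leq h\leq m$, then $0\leq D(w,h)\leq2k$.
\end{lemma}

\begin{proof}
The lower bound follows from Proposition~\ref{pr:independent}. Let $Q=R_{w,h}$. Let $M$ be the set of lexicographically leading exponents of the polynomials $f$ supported in $R$ with $fc\in F(Q)$. Let $M'$ be the corresponding set for the polynomials supported in $R_{2n-w,2m-h}$ with $fc\in F(R)$. By Proposition~\ref{pr:independent}, $|M|=\dim(F(Q)\cap L(R))$ and $|M'|\leq P(R)$.

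The set $M'$ contains $R$, and it contains $M+u$ whenever $Q+u\subseteq R$. Given $(i,j)\in M\setminus Q$, add $n-w$ to $i$ if $i\geq w$, and add $m-h$ to $j$ if $j\geq h$. This defines an injection into $M'\setminus R$, and so $|M|\leq|Q|+k$. Finally, $P(Q)-|M|\leq\dim F(R)/L(R)\leq k$.
\end{proof}

\section{Minimal subshifts of small discrepancy}\label{sec:structure}

In this section $X$, $n$, $m$, $k$ are as in Theorem~\ref{th:structure}.

\subsection{The periodic background}
Let $\Pi$ be the algebra of functions with finite orbit all of whose translates lie in $F(R)$. By Proposition~\ref{pr:independent}, $\Pi\cap L(R)=0$, so $\dim\Pi\leq k$. Hence $\Pi$ is spanned by the indicators of a partition of $X$ into at most $k$ clopen sets, which we call \emph{phases}. Translations permute the phases transitively. Let $\Lambda$ be their common stabilizer. Its index is at most $k$.

\begin{lemma}\label{le:affine}
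Let $Q$ be a rectangle with at most $n-k$ columns and $m-k$ rows. If $g(x)$ depends only on $x|_Q$ and the phase of $x$, then $g=fc+\pi$ with $f$ supported in $Q$ and $\pi\in\Pi$.
\end{lemma}

\begin{proof}
First let $Q=R_{n-k,m-k}$, so that $T^ug\in F(R)$ for $u\in[0,k]^2$. As $\dim F(R)/L(R)\leq k$, there are nonzero polynomials $p_1(T_1)$ and $p_2(T_2)$ of degree at most $k$ such that $p_ig=f_ic$, with $f_i$ supported in $R$. Then $(p_2f_1-p_1f_2)c=0$, and Proposition~\ref{pr:independent} gives $p_2f_1=p_1f_2$. Since $p_1$ and $p_2$ are coprime, $f_i=p_if$ for a single $f$. This $f$ has terms in the same rows as $f_1$ and in the same columns as $f_2$, so it is supported in $R$. The function $\pi=g-fc$ is annihilated by $p_1$ and $p_2$ and is finite-valued, so it has a finite orbit.

Suppose $f$ has a term in a column $i\geq n-k$. For some nonzero $p(T_2)$ of degree at most $k$, we have $T_1^kpg=f_3c$ with $f_3$ supported in $R$. The polynomial $T_1^kpf-f_3$ is nonzero and supported in $R_{n+k,m+k}$, and it maps $c$ to a function with finite orbit. This contradicts Proposition~\ref{pr:independent}. The same argument applies to rows, so $f$ is supported in $Q$. Now $T^u\pi\in F(R)$ for $u\in[0,k]^2$, and these functions span all translates of $\pi$. Thus $\pi\in\Pi$.

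A smaller $Q$ is the intersection of the $(n-k)\times(m-k)$ rectangles containing it. By Proposition~\ref{pr:independent}, two such rectangles that differ by a unit translation give the same $f$. So all of them do, and $f$ is supported in $Q$.
\end{proof}

Since $X$ is aperiodic, $c$ is nonconstant on some phase $X_0$. Apply the lemma with $Q=\{0\}$ to $1_{X_0}c$, writing $1_{X_0}c=\lambda c+\pi$. Restricting to $X_0$ gives $\lambda=1$, and so $c$ is constant on every other phase. Applying the lemma to $c^2$ shows that $c$ takes exactly two values on $X_0$.

The action of $\Lambda$ on $X_0$ is minimal. Fix an invariant probability measure $\mu$ for it, which has full support. One of the two values, call it $a$, has probability $\rho\in(0,\frac12]$. Every $x\in X_0$ is obtained from one $\Lambda$-periodic coloring $b$, the \emph{background}, by writing $a$ at some sites of $\Lambda$. We call these sites \emph{marks}, and we define the marks of other points of $X$ by translation. We record two facts.
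\begin{enumerate}[(A)]
\item For $Q$ as in Lemma~\ref{le:affine}, the indicator vectors of the sets of marks that occur in $Q$ for points of $X_0$ are affinely independent.
\item For every $u\neq0$, some point of $X$ has a mark at $0$ and none at $u$.
\end{enumerate}
Fact (A) holds because every function of these vectors is affine. Fact (B) is clear for $u\notin\Lambda$. If it failed for $u\in\Lambda$, then the clopen event ``mark at $0$'' would be contained in the event ``mark at $u$'', which has the same measure. The two events would be equal, and $u$ would be a period.

\subsection{The marks are isolated}
A \emph{return vector} is the difference of two distinct marks of a point of $X$. For $u\in\Lambda$, let $Q_u$ be the set of points of $\Lambda$ in the smallest rectangle containing $0$ and $u$. A return vector $u$ is \emph{small} if $|u_1|<n-k$ and $|u_2|<m-k$. It is \emph{minimal} if any two points of $Q_u$ that differ by a return vector are opposite corners of this rectangle. For every return vector $u$, the set $Q_u$ contains a translate of $Q_{u'}$ for some minimal $u'$.

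\begin{lemma}\label{le:nu}
If there is a small return vector, then there is an integer $\nu\geq3$ with the following properties.
\begin{enumerate}[(i)]
\item If $u$ is small and minimal, then $|Q_u|=\nu$, every point of $X_0$ has a mark in $Q_u$, and $\{0,u\}$ is the only pair in $Q_u$ differing by a return vector.
\item Every small return vector $u$ satisfies $|Q_u|\geq\nu$.
\item Among any $\nu$ points of $\Lambda$, two differ by a return vector.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be small and minimal. Every singleton occurs as the set of marks in $Q_u$, by minimality and (B). The set $\{0,u\}$ also occurs. By (A), neither the empty set nor the other pair of opposite corners can occur. Taking the expected number of marks gives
\[
|Q_u|\rho=1+\mu(\text{marks at $0$ and $u$})\in(1,1+\rho).
\]
So $|Q_u|$ is the least integer $\nu$ with $\nu\rho>1$. This proves (i) and (ii), and it shows that $\nu\geq3$. For (iii), the expected number of marks among $\nu$ points of $\Lambda$ exceeds $1$.
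\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
It remains to exclude a return vector $u$ with $|u_1|<n-2k$ and $|u_2|<m-2k$. We may take $u$ minimal. Delete the rows and columns that miss $\Lambda$. In the new coordinates,
\[
\Lambda=\{(i,j)\colon j\equiv\sigma i\bmod q\}
\]
with $\sigma$ prime to $q$. In the old coordinates, $q$ steps along either axis have length at most $k$. So all the return vectors that appear below are small.

We may assume that both coordinates of $u$ are nonzero. Indeed, suppose $Q_u$ lies in a row. Apply (iii) to its first $\nu-1$ points, together with a lattice point of the next row lying over their span. The resulting pair spans a rectangle with at most $\nu-1$ lattice points in each row and at most two in each column. By (i), a minimal return vector inside it is neither horizontal nor vertical. Columns are treated in the same way. After a reflection and an exchange of axes, we have $u=(s,t)$ with $s\geq t\geq1$. Note that $Q_u$ is centrally symmetric.

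\emph{Case 1: $t=1$.} Each of the two rows of $Q_u$ has $\nu/2\geq2$ points. Suppose that the leftmost point $z$ of the upper row is a mark. The set $Q_u+(q,0)$ contains a mark, and by (i) this mark is not in $Q_u$. It is not in the upper row either, by (ii), since $\nu/2+1<\nu$. Only one site remains, and this contradicts (B).

In the other cases, let $z$ be a lattice point in rows $0,\dots,t$, in the first column to the right of $Q_u$ that has such a point. By (i) and (iii), $z-d$ is a return vector for some $d\in Q_u\setminus\{0\}$. By (ii), the rectangle $E$ spanned by $d$ and $z$ contains at least $\nu$ lattice points.

\emph{Case 2: $t\geq2$ and $t\geq q$.} We can choose $z$ with $0<z_2<t$. This is clear if $t>q$. If $t=q$, then column $s+1$ has a lattice point at a height not divisible by $q$.

Then $E$ misses the top or the bottom row of $Q_u$, each of which has $\lfloor s/q\rfloor+1$ points. It contains at most $\lfloor(t-1)/q\rfloor+1$ points in the column of $z$. Hence $E$ contains all of $Q_u$ except one extreme row, and $\lfloor(t-1)/q\rfloor=\lfloor s/q\rfloor$, so that $q\nmid t$. As $E$ contains $(0,0)$ or $(0,q)$, its corner $d$ is $(0,0)$ or $(0,t)$. But $d\neq0$ and $(0,t)\notin\Lambda$.

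\emph{Case 3: $2\leq t<q$.} Each column has at most one lattice point in rows $0,\dots,t$. Listed from left to right, these points visit the $t+1\geq3$ rows in a fixed cyclic order. The lattice points of $E$ must be exactly those of $(Q_u\setminus\{0\})\cup\{z\}$. So $d$ follows $0$ in the list, and $z$ follows $u$.

Since $u\in E$ and $z$ is not in row $t$, the point $d$ is in row $t$. Then $u-d$ is a nonzero point of $Q_u$ in row $0$, so $z$ is in row $0$. Thus row $0$ is followed by row $t$, and row $t$ by row $0$. This is impossible in a cycle of length at least three.
\end{proof}

\section{Proof of Theorem~\ref{th:periodic}}\label{sec:periodic}

Suppose that $V(\PP)$ is aperiodic and $|\PP|\leq nm+k$, where $k=\lfloor\varepsilon\min(n,m)\rfloor$ and $\varepsilon\leq1/100$. Let $X\subseteq V(\PP)$ be minimal, and keep the notation of Section~\ref{sec:structure}.

The background is periodic, so it is not valid. Hence some translate of $R$ contains a mark of every $x\in X_0$. It follows that
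\begin{equation}\label{eq:cover}
\text{every $(n+k)\times(m+k)$ rectangle contains a mark.}
\end{equation}
The rectangles centered at the marks therefore almost tile the plane. We show that this forces the marks to agree locally with a lattice.

\subsection{Neighboring marks}

\begin{lemma}\label{le:neighbors}
Let $A,A'$ be return vectors with $A_1,A_1'\in(0,3n/2]$. If $0,A_2,A_2'$ lie in an interval of length $m-7k$, then $A_1=A_1'$. The same holds with the axes exchanged.
\end{lemma}

\begin{proof}
Suppose $A_1<A_1'$. Let $h=m-2k$ and $Q=R_{n,h}$. This window contains at most two marks. They can be read from the coloring of $Q$, because a majority vote in each coset of $\Lambda$ recovers the background. By Lemma~\ref{le:smaller}, at most $|Q|+2k$ sets occur as the set of marks in $Q$ of a point of $X$.

Give $z\in Q$ the \emph{weight} $\sum1/|M|$, summed over the occurring sets $M$ that contain $z$. By (B), every weight is at least $1$. The weights are multiples of $\frac12$ and their sum is at most $|Q|+2k$, so at most $4k$ of them exceed $1$. We can therefore choose a row $j$ of $Q$ in which all weights equal $1$, and such that $j+A_2$ and $j+A_2'$ lie in $[0,h)$.

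Let $\xi$ be the least positive first coordinate of a return vector $A''$ with $j+A_2''\in[0,h)$. Then $n-2k\leq\xi\leq A_1$. Suppose $\xi<n$. The site $z=(n-1-\xi,j)$ lies in an occurring pair and has weight $1$, so $\{z\}$ does not occur. Take a point of $X$ with marks at $z$ and $z+A'$. It has a second mark in $Q$, necessarily $\xi$ columns to the right of $z$. This mark and $z+A'$ both lie in rows $[0,h)$. Their horizontal distance is $A_1'-\xi$, which is positive and less than $n-2k$. This contradicts Theorem~\ref{th:structure}.

Thus $A_1\geq n$ and $A_1'\geq n+g$, where $g\Z$ is the projection of $\Lambda$ to the first axis. Take a point with marks at $0$ and $A'$. By Theorem~\ref{th:structure}, it has no mark $z$ with
\[
0<z_1<A_1',\qquad|z_2|<m-2k,\qquad|z_2-A_2'|<m-2k.
\]
This region has at least $n+g-1$ columns and $m+k$ rows. So it contains a translate of $R$ by a vector from each coset of $\Lambda$. The background is then valid, a contradiction.
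\end{proof}

\subsection{Construction of a periodic point}
Fix $x\in X_0$ and divide the coordinates by $n$ and $m$. As $\varepsilon\to0$, any local limit of such sets of marks is the set of centers of a tiling by unit squares, by Theorem~\ref{th:structure} and~\eqref{eq:cover}. A tiling of the plane by translates of a square consists of full rows or of full columns, and we may assume rows.

So if the absolute constant $\varepsilon$ is small enough, then after a translation and a reflection the following holds for some $s\in[0,\frac12]$. For $-1\leq i\leq2$, there are marks $z_i$ and $w_i$ within $0.01$ of $(i,0)$ and $(i+s,1)$ in each coordinate. Every mark in
\[
\Omega=[-0.51,s+1.51]\times[-0.51,1.51]
\]
is one of these. If $s<0.1$, only the indices $i=0,1$ occur in $\Omega$.

By Lemma~\ref{le:neighbors}, the vectors $z_{i+1}-z_i$ and $w_{i+1}-w_i$ all have the same first coordinate, and the vectors $w_i-z_i$ all have the same second coordinate. Hence $w_i-z_i=B$ does not depend on $i$. Let $A=z_1-z_0$. If $s\geq0.1$, the lemma also applies to the vectors $w_i-z_{i+1}$, and it gives $z_{i+1}-z_i=A$ for all $i$.

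Let $\Gamma=z_0+\Z A+\Z B$, which is contained in $\Lambda$. The point $z_0+iA+jB$ is within $0.01+0.02(|i|+|j|)$ of $(i+js,j)$ in each coordinate. If it lies in $\Omega$, then $|i|+|j|\leq4$, and so $j\in\{0,1\}$ and $-1\leq i\leq2$. When $s<0.1$ we also get $i\in\{0,1\}$. Thus $\Gamma\cap\Omega$ is exactly the set of marks of $x$ in $\Omega$.

Write the letter $a$ on the background at the points of $\Gamma$. The resulting coloring has periods $A$ and $B$. Each window can be translated by $\Z A+\Z B$ so that its center lies in the parallelogram $z_0z_1w_1w_0$. It then lies in $\Omega$, where the coloring agrees with $x$. So the coloring is valid, which is a contradiction.\qed

\section{Rectangles of bounded height}\label{sec:thin}

\subsection{Certificates}
Let $\PP'$ be a set of $w\times m$ patterns, with $w,m\geq2$. Its \emph{Rauzy graph} $G$ has the patterns of $\PP'$ as edges. Each is directed from the pattern on its first $w-1$ columns to the pattern on its last $w-1$ columns. Deleting the top row or the bottom row gives two homomorphisms from $G$ to a Rauzy graph $H$ of height $m-1$.

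Choose sets of vertices in $G$ and $H$, called \emph{nodes}. We require that they meet every cycle, that they contain every vertex whose in-degree or out-degree is not $1$, and that nodes are mapped to nodes. Contract each path between successive nodes to an edge. This gives two graphs, and two maps sending edges of the first to paths of the second. We call these data a \emph{scheme}. Its \emph{size} is the number of edges plus the total length of the image paths.

A scheme is \emph{solvable} if its first graph has bi-infinite paths $\gamma_j$, $j\in\Z$, such that the upper image of $\gamma_j$ equals the lower image of $\gamma_{j+1}$ up to a shift. This is equivalent to $V(\PP')\neq\emptyset$, since such paths expand to strips that can be shifted, one after another, to match.

\begin{definition}
A \emph{certificate} for $\PP$ is a solvable scheme obtained from a set $\PP'$ of $w\times m$ patterns, where $w>n$ and all $n\times m$ windows of patterns of $\PP'$ belong to $\PP$.
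\end{definition}

\begin{proposition}\label{pr:certificate}
For fixed $m\geq2$ and $k$ there is a bound $B$ with the following property. If $|\PP|\leq nm+k$ and $V(\PP)$ is aperiodic, then $\PP$ has a certificate of size at most $B$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:constant}, assuming Proposition~\ref{pr:certificate}]
We may assume $n\geq m$. If $m=1$ or $m\geq k/\varepsilon$, then $V(\PP)$ is not aperiodic. For the finitely many other $m$, take a common bound $B$. Up to isomorphism there are finitely many solvable schemes of size at most $B$, and the algorithm stores their list. It searches in parallel for a square that cannot be colored, for a doubly periodic valid coloring, and for a certificate on the list. A planar shift of finite type with a periodic point has a doubly periodic one. So one of the searches succeeds, and each gives the correct answer.
\end{proof}

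The rest of the section proves the proposition. For bounded $n$ there are finitely many instances, up to renaming letters. So it suffices to take a sequence of aperiodic instances with $n\to\infty$ and find certificates of bounded size along a subsequence. The symbols $O$ and $o$ refer to this sequence, and we pass to subsequences freely.

We choose a minimal $X\subseteq V(\PP)$ and shrink $\PP$ to the set of its patterns. Let $G$ now be the Rauzy graph of $\PP$. By Lemma~\ref{le:smaller}, its number of edges exceeds its number of vertices by $O(1)$. So $G$ has $O(1)$ branching vertices, each of degree $O(1)$. A \emph{band} is a set of $m$ consecutive rows. We often use the following consequence of aperiodicity.
\begin{equation}\label{eq:stack}
\parbox{0.85\textwidth}{A valid horizontal strip cannot contain two substrips of height $m-1$, at different heights, that are translates of each other.}
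\end{equation}
Otherwise, repeating the part between them would give a periodic point.

\begin{lemma}\label{le:long}
Suppose there are an integer $C\geq1$ and a constant $\delta\in(0,1)$ such that $P(2Cn,m)=O(n)$, and such that no $Cn\times(m-1)$ pattern of $X$ has a horizontal period less than $\delta n$. Then there are certificates of bounded size.
\end{lemma}

\begin{proof}
Choose $w\in(Cn,2Cn]$ so that $P(w,h)-P(w-1,h)=O(1)$ for both $h=m$ and $h=m-1$. Let $\PP'$ be the set of $w\times m$ patterns of $X$. Both Rauzy graphs have $O(n)$ edges and bounded branching, and all their cycles have length at least $\delta n$. So $O(1)$ nodes suffice, and $O(1)$ edges remain after contraction. The image of a contracted edge has length $O(n)$ and visits a given node at most once in every $\delta n$ steps. It therefore contracts to a path of length $O(1)$.
\end{proof}

\subsection{The structure of the rows}
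Let $p$ be the least horizontal period of an $n\times(m-1)$ pattern of $X$. If $p\geq\delta n$ for a constant $\delta>0$, then the cycles of $G$ have length at least $\delta n$. Hence $P(2n,m)=O(n)$, and Lemma~\ref{le:long} applies. We assume from now on that $p=o(n)$, and we put $q=p+k$.

By~\eqref{eq:stack} and minimality, the occurrences of this pattern cannot all extend to infinite $p$-periodic strips. So, after a reflection, some row $y$ agrees with a $p$-periodic word $\beta$ on $[-n,-1]$ but not at $0$. For $0\leq i<n-2p$, the words $y[i-n+1,i]$ are distinct, as their maximal $p$-periodic prefixes have different lengths. By Lemma~\ref{le:smaller}, they account for all but $O(q)$ of the words of length $n$ in rows of $X$.

By Poincar\'e recurrence, some run of $\beta$ of length at least $n$ also has a beginning. It gives $n-2p$ words, distinguished by their maximal $p$-periodic suffixes. One of these, with a suffix of length $n-O(q)$, is on the first list. Its periodic prefix and suffix overlap in fewer than $p$ letters, since the word itself is not $p$-periodic. Hence $y$ agrees with a translate $\beta'$ of $\beta$ on an interval $[O(q),n-O(q)]$.

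Let $y^*$ be the word that equals $\beta$ on the negative integers, equals $y$ up to the end of this interval, and continues as $\beta'$. For some $w=n-O(q)$, all factors of $y^*$ of length $w$ occur in $X$. There are at least $w+1$ of them, by the Morse--Hedlund Theorem. By Lemma~\ref{le:smaller}, at most $2k$ other words of length $w$ occur.

A word of length $w-2k$ in a row lies in $2k+1$ consecutive words of length $w$. So it is a factor of $y^*$ or has period at most $2k$. If it has such a period and is not a factor of $\beta$, then the whole row has this period. Indeed, a word in which such a run first breaks would be of neither kind. In every other row, all words of length $w-2k$ are factors of $y^*$.

Let $\ell$ be a sufficiently large multiple of $q$, and let $p^*=p\,(2k)!$. Both are $o(n)$. In this section, a \emph{mark} is a site at which a run of $\beta$ of length at least $\ell$ is broken. The word $y^*$ has exactly one mark. We have shown:
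\begin{enumerate}[(R1)]
\item Marks in the same row are at least $n-o(n)$ apart. Within this distance of a mark, its row is a translate of $y^*$.
\item At distance more than $\ell$ from its marks, a row has period $p^*$. If the row has a mark, these periodic parts are translates of $\beta$.
\end{enumerate}
In particular, a row is determined by its marks and one of its periodic parts.

A window is \emph{free} if it has horizontal period $p^*$ and the periodic band that it generates is valid. A free window has no mark farther than $o(n)$ from its vertical sides. Conversely, a stretch of a band of length $n+o(n)$ without marks contains a free window. By (R1) and (R2), every cycle of $G$ of length at most $n/4$ consists of free windows.

The free bands, taken up to translation, correspond to disjoint cycles of $G$. By~\eqref{eq:stack} and minimality, each of these cycles has a branching vertex. So there are only $O(1)$ free bands up to translation.

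There are now two possibilities. Either two marks in a common band can be within $(1-\delta)n$ of each other horizontally, for a constant $\delta>0$, or they are always at least $n-o(n)$ apart.

\subsection{Marks that form threads}
Assume the first possibility. Let $r\in[1,m)$ be the least difference in height for which it occurs. Let $(d,r)$ be a difference of two marks with $|d|$ least, so that $|d|\leq(1-\delta)n$.

\begin{lemma}
After possibly changing $d$, while keeping $|d|\leq(1-\delta/2)n$, every mark $z$ is accompanied by marks at $z+(d+o(n),r)$ and $z-(d+o(n),r)$.
\end{lemma}

\begin{proof}
Let $w=\lfloor(1-\delta/2)n\rfloor$ and $Q=R_{w,r+1}$. This window has at most two marks, and if it has two then they lie in its top and bottom rows. The marks in $Q$ are determined by a window of width $w+\ell$. By Lemma~\ref{le:smaller}, at most $|Q|+o(n)$ sets of marks occur. Define weights as in Lemma~\ref{le:neighbors}.

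If some weight is less than $1$, then there is a vector $u$, with $|u_1|<w$ and $|u_2|=r$, such that $z+u$ is a mark whenever $z$ is. As in the proof of (B), the same then holds for $-u$, and we are done.

Otherwise all but $o(n)$ weights equal $1$. Suppose $d\geq0$, the other case being symmetric. For $0\leq i<w-d$, the site $(i,0)$ lies in an occurring pair. When its weight is $1$, every mark $z$ must have a mark $r$ rows higher, at a horizontal offset in $[-i,w-i)$. Successive such values of $i$ differ by $o(n)$, so by (R1) this is the same mark for all of them. Its offset therefore lies in $[-o(n),d+o(n)]$, and it has absolute value at least $d$. So the offset is $d+o(n)$. The sites of the top row give the mark below $z$ in the same way.
\end{proof}

The marks are thus partitioned into bi-infinite \emph{threads}, each having one mark in any $r$ consecutive rows. We show that their relative positions take only boundedly many values.

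First consider two marks $z,z'$ in a band, at distance $O(n)$, with $z$ on the left and no free window centered between them. We claim that $z'-z$ takes $O(1)$ values. A path in $G$ without free edges visits a vertex at most once in every $n/4$ steps. So, for a given bound $O(n)$ on the length, there are $O(n)$ such paths that cannot be continued within the bound. Each shows $O(1)$ pairs of marks. A given difference $z'-z$ appears at $n/4$ distinct positions in these paths, because the first window can be centered anywhere up to $n/4$ columns to the left of $z$. This proves the claim. It applies in particular to successive marks of a thread.

Now fix $J+1$ consecutive bands, where $J=O(1)$ is the number of free bands up to translation. The function $\xi(z)=z_1-dz_2/r$ varies by $o(n)$ along each thread in these bands. Order the threads by the value of $\xi$ at their lowest marks in these bands.

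A free window in one of the bands has each thread entirely on its left or on its right, since successive marks of a thread are too near each other to be separated by it. Compare a thread on its left with a thread on its right, using their marks in the lowest $r$ rows of the band. The values of $\xi$ differ by at least
\[
n-o(n)-|d|(r-1)/r\geq n/r-o(n).
\]
So the window splits the threads into an initial and a final segment of the order.

The same splitting cannot occur in all $J+1$ bands. If it did, the free windows of two successive bands would have no mark between their centers in the common rows. The free bands that they generate would then fit together into a valid strip. Two of these bands would be translates of each other, contrary to~\eqref{eq:stack}.

It follows that there is no first or last thread. It also follows that any two consecutive threads have marks in a common band with no free window between them. These marks are at distance $O(n)$, and the claim applies to them. Only $O(1)$ threads meet a stretch of length $O(n)$. We conclude that two marks of a band at distance $O(n)$ have $O(1)$ possible differences.

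Since $r\leq m-1$, there is a constant $C$ such that every $Cn\times(m-1)$ window has a mark at distance at least $n$ from its vertical sides. Such a window has no horizontal period less than $n/4$. Also, the part of a band within $n/4$ of a mark has $O(1)$ possibilities, since each appears in about $n/2$ of the $O(n)$ windows. A $2Cn\times m$ pattern is determined by the position of one mark, this part of the band, and the offsets of the nearby marks. Hence $P(2Cn,m)=O(n)$, and Lemma~\ref{le:long} applies.

\subsection{Marks that are far apart}
Call two rows or two marks \emph{close} if their heights differ by less than $m$. Assume that close marks are always at least $n-o(n)$ apart. We derive a contradiction by finding a periodic point.

For $0<|r|<m$, the row $r$ steps above a mark is periodic within distance $n-o(n)$ of it. The periodic word $\omega_r$ that it shows, positioned relative to the mark, is the same for all marks. Indeed, the $m$ heights of a mark in a window give $m(n-o(n))$ patterns. A second choice of $\omega_r$ would give $n-o(n)$ more. We call the words $\omega_r$, together with $y^*$, the \emph{context} of a mark.

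A vector $A$ with $A_1>0$ and $|A_2|<m$ is \emph{direct} if some point of $X$ has marks at $0$ and $A$, with no mark between them in any row close to both. The next lemma uses the pattern of steps familiar from the three distance theorem~\cite{So}.

\begin{lemma}\label{le:lattice}
Let $A$ and $B$ be direct, with $A_2>0>B_2$ and $A_2-B_2\geq m$. Suppose that every band $S$ lying strictly between rows $B_2$ and $A_2$ has the following two properties.
\begin{enumerate}[(i)]
\item Some point of $X$ has a mark at $0$, and no mark in $S$ less than $3n/2$ to its right.
\item Some point of $X$ has a mark at $A+B$, and no mark in $S$ less than $3n/2$ to its left.
\end{enumerate}
Then $V(\PP)$ has a periodic point.
\end{lemma}

\begin{proof}
Let $\Gamma=\Z A+\Z B$. A band contains at most one point $iA+jB$ for each value of $i+j$. So the point of $\Gamma$ that follows $\gamma$ in a band is $\gamma+A$ or $\gamma+B$ if one of these lies in the band, and it is $\gamma+A+B$ otherwise.

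Color each band by placing the context at its points of $\Gamma$. Across a step $A$ or $B$ the periodic words match and the windows are valid, by directness. Consider a step from $0$ to $A+B$. A row of the band at nonnegative height is close to $0$, $A$ and $A+B$, and it does not contain $A$. So its periodic words match, by comparison through $A$. For the other rows we compare through $B$. The windows near $0$ are valid by (i), and so are the periodic windows in the middle. The windows near $A+B$ are valid by (ii).

Two successive bands share a point of $\Gamma$, and a row is determined by its marks and one periodic part. So these bands agree on their common rows. Together they form a valid $\Gamma$-periodic coloring.
\end{proof}

\subsubsection*{Case 1: $\beta'=\beta$}
Each row now has a single periodic background. These backgrounds do not form a valid coloring, so some band has a background $\sigma$ that is not free. In any band whose background is a translate of $\sigma$, the gaps between marks have length $n+o(n)$. Call a difference $A$ of close marks \emph{short} if $0<A_1<3n/2$. Short vectors are direct.

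Suppose first that there is a short vector $A=(s,0)$. Take $x$ with marks at $0$ and $A$. Let $j\geq1$ be least such that the background of rows $j,\dots,j+m-1$ is not free. Such a $j$ exists by~\eqref{eq:stack}. This band has a mark $z$ within $n/2+o(n)$ of the column $s/2$. It cannot be close to $0$, so $z_2\geq m$.

Place marks on the background of $x$ only at $\Z A$ and $z+\Z A$. A band containing one of these two rows is valid, since $A$ is direct. The bands strictly between them are free. The strips of height $m-1$ starting at rows $0$ and $z_2$ are translates of each other, which contradicts~\eqref{eq:stack}.

So there is no horizontal short vector. Let $I$ be the set of heights at which a mark can lie in a band with background $\sigma$. By uniqueness of the context, every mark lies in such a band at each height in $I$. Take a mark $z$ and the two bands in which it has heights $\min I$ and $\max I$. The next marks in these bands are $z+A$ and $z+B$, where $A$ and $B$ are short and $A_2>0>B_2$. These two marks are $o(n)$ apart horizontally, so $A_2-B_2\geq m$.

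Among all pairs of short vectors satisfying these inequalities, choose one with $A_2-B_2$ least. We check (i), using a point with marks at $0$ and $A$. A mark $B'$ in $S$ with $0<B_1'<3n/2$ would be too near $A$ horizontally to be close to it. Then $A_2-B_2'\geq m$ and $B_2<B_2'<0$, contrary to the choice of the pair. Property (ii) follows in the same way from a point with marks at $B$ and $A+B$. So Lemma~\ref{le:lattice} applies.

\subsubsection*{Case 2: $\beta'\neq\beta$}
By Poincar\'e recurrence, we can fix $x\in X$ in which every row with a mark has infinitely many marks in both directions. Some $\omega_r$ with $r>0$ is a translate of $\beta$. Otherwise the $m-1$ rows above each mark would be periodic forever, contrary to~\eqref{eq:stack}.

The distance between successive marks of a row is not a period of $\beta$. So if $\omega_r$ is a translate of $\beta$, then the row $r$ steps higher has a mark between them. Thus the marked rows close to a mark are exactly those for which $\omega_r$ is a translate of $\beta$. By symmetry, the marks of any two close marked rows alternate.

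For a mark $z$, let $az$ be the first mark to its right in the $m-1$ rows above it, and let $bz$ be the first in the $m-1$ rows below it. We claim that the heights of $az-z$ and $bz-z$ do not depend on $z$. Let $z_r$ be the first mark after $z$ in the marked row $r$ steps higher. Its offset from $z$ is determined by $\omega_r$ modulo the least period of $\beta$. The context of $z_r$ then prescribes the periodic word seen next to it in the row of $z_{r'}$, for $0<r,r'<m$. Since $\beta'\neq\beta$, this tells us whether $z_{r'}$ precedes $z_r$. The same reasoning applies below $z$, and the claim follows. By alternation, $a$ and $b$ are bijections.

There is no mark between $z$ and $az$ in a band containing both. Such a mark could not lie above $z$, by the definition of $az$, or in the row of $z$, by alternation. So suppose $z'$ is a highest such mark, lying below $z$. Then $az$ is in the $m-1$ rows above $z'$. Hence $az'$ lies between $z$ and $az$, in the same band and higher than $z'$, a contradiction. The same holds for $b$.

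Thus, for a fixed $z$, the vectors $A=az-z$ and $B=bz-z$ are direct. We have $A_2-B_2\geq m$, as otherwise both $az$ and $bz$ would be the next mark after $z$ in one band. In a band strictly between the rows of $bz$ and $az$, the next mark after $z$ is close to one of these two marks and lies beyond it. So it is at distance at least $2n-o(n)$ from $z$. This proves (i), and the same argument with $a^{-1}$ and $b^{-1}$ proves (ii). Lemma~\ref{le:lattice} applies, and the proof of Proposition~\ref{pr:certificate} is complete.\qed

\section{Proof of Theorem~\ref{th:undecidable}}\label{sec:undecidable}

As in~\cite{KM}, we encode a shift of finite type by displacing the points of a sparse grid. The cost of this encoding is proportional to $n$ and grows with the shift. We therefore encode one fixed shift, and we store the input in the offset between two columns. This offset is seen only in the corners of a window, where it costs $O(1)$ patterns.

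\subsection{A fixed shift of finite type}
For $L\geq1$, let
\[
u_L=(2)^L\,(1)(-1)\,(-2)^L\,(-1)(1),\qquad S_L=\{-L,-L+2,\dots,L\}\cup\{\pm(L+1)\},
\]
where $u_L$ is a word and exponents denote repetition. Let $Y$ be the smallest subshift containing the periodic words $u_L^\infty$ for which the $L$th Turing machine does not halt. Its forbidden words are computably enumerable.

Each point of $Y$ is a shift of one of these periodic words or has a constant tail. The partial sums of $u_{L'}^\infty$ form a translate of $S_{L'}$, and this fits in $S_L$ only when $L'=L$. Hence:
\begin{equation}\label{eq:halt}
\parbox{0.85\textwidth}{machine $L$ does not halt if and only if some sequence $(h_j)$ in $S_L$ has $(h_{j+1}-h_j)\in Y$.}
\end{equation}

We use the following theorem of Aubrun and Sablik~\cite{AS} and of Durand, Romashchenko, and Shen~\cite{DRS}. If the forbidden words of a $\Z$-subshift $Y$ are computably enumerable, then the colorings of $\ZZ$ with constant rows and with columns in $Y$ form the image of a shift of finite type $\Sigma$ under a letter-to-letter map $s$.

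We may assume that $\Sigma$ is defined by its $2\times2$ blocks, and that each letter records the parities of its two coordinates. Adjacent letters are then different. Choose a map $\kappa$ from the letters to $[1,K]\cap\Z$ such that, for $a\neq a'$, the difference $\kappa(a')-\kappa(a)$ determines $(a,a')$. Let $M=4K$. None of this depends on $L$.

\subsection{The allowed patterns}
Let $n$ be large in terms of $L$. For distinct letters $a,a'$, for $\tau\in\{0,s(a)\}$, and for $h\in S_L$, define
\begin{align*}
U(a,a',\tau)&=(-1,\;n-10M+\kappa(a')-\kappa(a)+M\tau),\\
W(a,a')&=(n-2,\;\kappa(a')-\kappa(a)),\\
J(h)&=(n-1,\;n-M(L+30)+Mh).
\end{align*}
Each vector determines its arguments. We call $U(a,a',\tau)$ \emph{left} if $a$ has even column parity and $\tau\neq0$, or odd column parity and $\tau=0$. Otherwise we call it \emph{right}. A \emph{brick} is a set
\[
\{z,\ z+U(a,a',\tau),\ z+W(a,b),\ z+W(a,b)+U(b,b',\tau)\},
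\]
where $\left(\begin{smallmatrix}a'&b'\\a&b\end{smallmatrix}\right)$ is a block of $\Sigma$ and $U(a,a',\tau)$ is left. Its right side is a right vector, and its upper side is $W(a',b')$.

Let $\Delta_0$ consist of the vectors $\pm U$ and $\pm W$ and the differences of distinct points of a brick. Let $\Delta$ consist of $\Delta_0$ and the vectors $\pm J(h)$. We identify a binary pattern with its set of \emph{marks}, the sites colored $1$. Let $\PP$ be the family of sets $E\subseteq R_{n,n}$ that satisfy the following rules.
\begin{enumerate}
\item $E\neq\emptyset$, $E\neq\{(0,0)\}$, and distinct points of $E$ differ by vectors of $\Delta$.
\item If $z=(1,0)\in E$, then $z+U\in E$ for some $U$.
\item Suppose $z=(1,M)$ and $z,z+U\in E$. Then $E$ is a brick if $U$ is left, and $E=\{z,z+U\}$ if $U$ is right.
\item Suppose $z=(n-1,M)$ and $z,z+U\in E$ with $U$ right. Then $z-W\in E$ for some $W$.
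\end{enumerate}

Every vector of $\Delta$ has a coordinate of size greater than $n/2$, so $|E|\leq4$. There are at most $n^2$ singletons. A vector of $\Delta_0$ has $O(n)$ positions in the window, and $|\Delta_0|$ is an absolute constant. A vector $J(h)$ has $O_L(1)$ positions. Hence
\[
|\PP|\leq n^2+C_0n+O_L(1)\leq n^2+(C_0+1)n
\]
with $C_0$ absolute, for an $n$ that can be computed from $L$. It remains to show that $V(\PP)\neq\emptyset$ if and only if machine $L$ does not halt.

\subsection{From a nonhalting machine to a coloring}
Take $(h_j)$ as in~\eqref{eq:halt}. Take $x\in\Sigma$ with $s(x(i,j))=h_{j+1}-h_j$, such that $x(i,j)$ has the column parity of $i$. Put $\eta_{i,j}=h_j$ for even $i$ and $\eta_{i,j}=0$ for odd $i$. Place marks at
\begin{align*}
z_{i,j}&=i\bigl(2n-3,\,n-M(L+30)\bigr)+j(-1,\,n-10M)+\bigl(0,\,\kappa(x(i,j))+M\eta_{i,j}\bigr),\\
w_{i,j}&=z_{i,j}+W(x(i,j),x(i+1,j)).
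\end{align*}
For each $i$, these marks form a stack of bricks, and $z_{i+1,j}-w_{i,j}=J(\pm h_j)$.

The horizontal distance from $w_{i,j}$ to $z_{i+1,j'}$ is $n-1-(j'-j)$. Their vertical distance is at least $n$ unless $j'\in\{j-1,j\}$. So they share a window only if $j'=j$. Moreover, any $n$ consecutive rows contain marks of each of the columns $(z_{i,j})_j$ and $(w_{i,j})_j$. In these rows, marks of adjacent columns are at most $n$ apart horizontally. So no window is empty.

If $z_{i,j}$ is the lower left corner of a window, then the window contains $w_{i,j+1}$. If $w_{i,j}$ is the corner, then it contains $z_{i+1,j}$. This proves (1). Rules (2), (3) and (4) follow from the same distances, because a brick fits in the window in the positions named in (3) and (4).

\subsection{From a coloring to a nonhalting machine}
Consider a valid coloring. It has marks, and by (1) any two of them are more than $n/2$ apart in some coordinate. We call this \emph{separation}. By (2), every mark $z$ has an upper neighbor $z^+=z+U$, which is unique by separation. We call $z$ left or right according to $U$.

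Suppose $z$ is left. By (3), it belongs to a brick $\{z,z^+,w,w^+\}$, with $w$ right. The mark $z^+$ is also left, since otherwise $w^+$ would violate (3). By separation, its brick has $w^+$ as lower right point. The shared side determines its two letters. So $z$ starts an infinite stack of bricks, whose blocks fit together into two columns of letters.

Suppose $w$ is right. By (1), the window with lower left corner $w$ contains another mark $w+t$. If $t\in\Delta_0$, then $t_1\in\{n-3,n-2\}$ and $0\leq t_2\leq n-7M$, which violates (3). So $t=J(h)$ for some $h\in S_L$. The mark $w+t$ is left. Otherwise (4) would give a mark within $O_L(1)$ of $w^+$ and two columns to its right, contrary to separation. In particular, left marks exist.

Let $w_0,w_1,\dots$ be the right column of a stack, with letters $b_0,b_1,\dots$. Let $z_j=w_j+J(h_j)$ be the left marks just found. By separation $z_{j+1}=z_j^+$, and so
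\[
(z_{j+1}-z_j)-(w_{j+1}-w_j)=(0,M(h_{j+1}-h_j)).
\]
Reducing modulo $M$ shows that the stack starting at $z_0$ has the letters $b_j$ in its left column. One of the two vectors is left and the other is right, so $h_{j+1}-h_j=\pm s(b_j)$. The sign depends only on the column parity, and so it does not depend on $j$.

Repeating this step colors a quadrant by blocks of $\Sigma$. Since $S_L=-S_L$, the values of $s$ on its rows are the increments of a sequence in $S_L$. A limit of translates is a point of $\Sigma$ with the same property. By~\eqref{eq:halt}, machine $L$ does not halt. This reduces the halting problem to the domino problem for sets of at most $n^2+(C_0+1)n$ binary patterns.\qed

\end{document}
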